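\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textit{\roman*.)},itemsep=1pt}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cinf}{C^\infty}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dA}{\mathrm{d}_A}
\newcommand{\HH}{\mathrm{H}}
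\newcommand{\id}{\mathrm{id}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\homog}{\mathrm{hom}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dv}{div}

\title{Homogeneous Star Products and their Reduction\\ via Enveloping Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Dippell, Esposito and Schnitzer which
classify homogeneous and projectable star products on the dual of a Lie
algebroid, and which show that quantization commutes with reduction. All star
products are obtained from one ordering map into a twisted enveloping algebra.
No Hochschild cohomology is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

In deformation quantization \cite{BFFLS} one describes quantum observables by
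deforming the pointwise product of functions on a Poisson manifold into a star
product. Kontsevich \cite{Kon} proved that this is always possible and
determined the equivalence classes. For the linear Poisson structure on the dual
of a Lie algebroid $A$ one usually asks in addition that the star product be
\emph{homogeneous}, i.e.\ that it respect the fibrewise degree when $\hbar$ is
given degree one. Such products were constructed in \cite{Gut} for Lie algebras
and in \cite{NWX,NW} for Lie algebroids.

In the presence of linear constraints one also wants the star product to be
\emph{projectable}, so that it descends to the reduced phase space $A_\red^*$.
This leads to two questions:
\begin{itemize}[itemsep=1pt]
  \item What are the equivalence classes of homogeneous star products on $A^*$?
  \item What are the classes of projectable ones, and how do they behave under
  reduction?
\end{itemize}
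Both were answered by Dippell, Esposito and Schnitzer \cite{DES}. The first set
is the Lie algebroid cohomology $\HH^2(A)$, the second is the cohomology
$\HH^2_\proj(A)$ of the projectable forms, and the two bijections are compatible
with reduction. Their proof proceeds order by order in $\hbar$ and rests on three
refinements of the Hochschild-Kostant-Rosenberg Theorem based on \cite{DESW}: an
equivariant one, a projectable one, and one with values in differential operators
on a submanifold. The projectable case is reached through an obstruction theory
for representations, applied on $A^*\times A_\red^*$. The purpose of this paper
is to prove the same classification theorems without any of these tools.

Our starting point is well known in algebra. Filtered deformations of a symmetric
algebra are enveloping algebras twisted by a $2$-cocycle. This is due to
Sridharan \cite{Sri} for Lie algebras, to Beilinson and Bernstein \cite{BB} for
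tangent bundles, and to Tortella \cite{Tor} for holomorphic Lie algebroids. Two
things have to be added in order to answer the questions above.

First, the product has to be made bidifferential. For Lie algebras this is
classical, see \cite{Gut,Cor}, and Yekutieli \cite{Yek} has a general existence
result for smooth affine varieties. In \cite[Sect.~3.3]{DES} the twisted
enveloping algebra occurs as an example, with bidifferentiality left as an
assumption. Second, the product has to be made compatible with the constraints.

We obtain both from one observation. Write a polynomial in terms of a finite set
of generating sections and multiply these in a fixed order in the enveloping
algebra. The resulting map is multiplicative up to a permutation of factors, and
every transposition costs one power of $\hbar$. Applied to the factors vanishing
at a point, this shows that the product is bidifferential. Applied to the factors
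vanishing on the constraint, it shows that the product is projectable. Ordered
symbols are of course an old device, see e.g.\ \cite{Kap}, and our estimate gives
$\hbar$ the weight two, as in \cite{Fed}.

Apart from standard facts on manifolds and Lie algebroids, the only result we
quote is Bergman's Diamond Lemma. As a by-product, our characteristic class of a
projectable star product does not involve the reference star product used in
\cite{DES}.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} contains a criterion for differential operators and the
definition of the twisted enveloping algebras. Homogeneous star products are
constructed in Section~\ref{sec:existence} and classified in
Section~\ref{sec:classification}. In Section~\ref{sec:reduction} we repeat these
two steps in the presence of constraints. The main results are
Theorem~\ref{thm:hom} and Theorem~\ref{thm:proj}. The Poincar\'e-Birkhoff-Witt
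Theorem, in the form we need, is proved in Appendix~\ref{app:pbw}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Lie Algebroids and Polynomial Functions}
\label{sec:polynomials}

Functions, sections and forms are complex-valued throughout. Let $A\to M$ be a
Lie algebroid with anchor $\rho$, differential $\dA$ and cohomology
$\HH^\bullet(A)$, and put $R=\Cinf(M)$. We write
$\Pol=\bigoplus_{k\ge0}\Pol^k\subseteq\Cinf(A^*)$ for the fibrewise polynomial
functions. Thus $\Pol^0=R$, $\Pol^1=\Gamma(A)$, and $\Pol$ is the symmetric
algebra of $\Pol^1$ over $R$. With the signs of \cite{DES}, the linear Poisson
bracket is given by
\begin{equation}
  \{f,g\}=0,\qquad \{s,f\}=-\rho(s)f,\qquad \{s,t\}=-[s,t]_A
\end{equation}
for $f,g\in R$ and $s,t\in\Pol^1$.

Since $A$ is a direct summand of a trivial bundle, it has a \emph{dual basis},
i.e.\ real sections $e_1,\dots,e_n$ of $A$ and $e^1,\dots,e^n$ of $A^*$ with
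$s=\sum_ie^i(s)e_i$ for all $s$. A dual basis defines a morphism of graded
$R$-algebras
\begin{equation}
  \kappa\colon\Pol\to R[y_1,\dots,y_n],\qquad \kappa(s)=\sum_ie^i(s)\,y_i .
\end{equation}
Substituting $e_i$ for $y_i$ in $\kappa(F)$ gives back $F$.

The $e_i$, together with a closed embedding of $M$ into Euclidean space, form a
closed embedding of $A^*$. Hence there are real
$z_1,\dots,z_l\in\Pol^0\cup\Pol^1$ such that every smooth function on $A^*$ has
the form
\begin{equation}
  \label{eq:embedding}
  g(z_1,\dots,z_l)\quad\text{with } g\in\Cinf(\mathbb{R}^l).
\end{equation}
By Weierstrass approximation $\Pol$ is therefore dense in $\Cinf(A^*)$, for
locally uniform convergence of all derivatives. In particular, identities between
multidifferential operators can be checked on $\Pol$.

\subsection{Differential Operators}

For $\xi\in A^*$ let $\fm_\xi\subseteq\Pol$ be the ideal of polynomials vanishing
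at $\xi$. We call a linear or bilinear map on $\Pol$ (bi)differential if it is
the restriction of a (bi)differential operator on $A^*$.

\begin{lemma}
\label{lem:diff}
Let $D\colon\Pol\to\Pol$ be linear and $D'\colon\Pol\times\Pol\to\Pol$ bilinear.
\begin{enumerate}
  \item If there is a $k$ with $D(\fm_\xi^{k+1})\subseteq\fm_\xi$ for all $\xi$,
  then $D$ is differential. Likewise, $D'$ is bidifferential if there is a $k$
  such that $D'(F,G)\in\fm_\xi$ whenever $F$ or $G$ lies in $\fm_\xi^{k+1}$.
  \item If $(\partial D)(F,G)=F\,D(G)-D(FG)+D(F)\,G$ is bidifferential, then $D$
  is differential.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hadamard's Lemma on $M$ and Taylor's formula in the fibre, $\fm_\xi^{k+1}$
consists of the polynomials with vanishing $k$-jet at $\xi$. Choose local bundle
coordinates $z$ whose components are restrictions of elements of $\Pol$. For
$\xi$ in the chart we may replace $F$ by its Taylor polynomial at $\xi$ and get
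\[
  (DF)(\xi)=\sum_{|\gamma|\le k}\frac{\partial^\gamma F(\xi)}{\gamma!}\,
  D\bigl((z-z(\xi))^\gamma\bigr)(\xi).
\]
By the binomial formula the last factor is smooth in $\xi$. These local operators
agree on overlaps, since $\Pol$ is dense. For $D'$ one expands both arguments.

For the second part let $\partial D$ have order at most $k$ in its first
argument. For $F\in\fm_\xi^{k+1}$ and $G\in\fm_\xi$ the functions
$(\partial D)(F,G)$, $F\,D(G)$ and $D(F)\,G$ vanish at $\xi$, and hence so does
$D(FG)$. Thus $D(\fm_\xi^{k+2})\subseteq\fm_\xi$.
\end{proof}

\subsection{Twisted Enveloping Algebras}

We give $\hbar$ the degree one and abbreviate $\nu=-\I\hbar$, so that
$\nu^2=-\hbar^2$.

\begin{definition}[Twisted enveloping algebra]
Let $B\in\Gamma(\Lambda^2A^*)$ be closed. Then $U_B$ is the graded unital
$\CC[\hbar]$-algebra generated by the algebra $R$ in degree zero and by elements
$\sigma(s)$ of degree one, depending $\CC$-linearly on $s\in\Pol^1$, subject to
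\begin{equation}
  \label{eq:relations}
  \sigma(fs)=f\sigma(s),\qquad
  [\sigma(s),f]=\nu\rho(s)f,\qquad
  [\sigma(s),\sigma(t)]=\nu\sigma([s,t]_A)+\hbar^2B(s,t).
\end{equation}
\end{definition}

Setting $\hbar=0$ gives $U_B/\hbar U_B=\Pol$. We denote the quotient map by
$u\mapsto\bar u$. In particular, all commutators lie in $\hbar U_B$. The role of
the closedness of $B$ is explained by the identity
\begin{equation}
  \label{eq:jacobi}
  \sum_{\text{cyclic}}
  \bigl[\nu\sigma([s,t]_A)+\hbar^2B(s,t),\,\sigma(w)\bigr]
  =-\nu\hbar^2\,(\dA B)(s,t,w),
\end{equation}
which follows from \eqref{eq:relations} and the Jacobi identity of $A$ for any
$2$-form $B$. The next statement is the twisted form of Rinehart's theorem
\cite{Rin}, cf.\ \cite{Sri,Tor}. Its proof is in Appendix~\ref{app:pbw}.

\begin{theorem}[Poincar\'e-Birkhoff-Witt]
\label{thm:pbw}
Multiplication by $\hbar$ is injective on $U_B$.
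\end{theorem}

\section{Homogeneous Star Products}

For a bilinear map $D$ we write $D^\pm(F,G)=D(F,G)\pm D(G,F)$.

\begin{definition}[Homogeneous star product]
\leavevmode
\begin{enumerate}
  \item A \emph{homogeneous star product} on $A^*$ is an associative product
  $\star=\sum_{r\ge0}\hbar^rC_r$ on $\Cinf(A^*)[[\hbar]]$ with unit $1$, where
  the $C_r$ are bidifferential operators, $C_0$ is the pointwise product,
  $C_1^-=\I\{\,\cdot\,,\cdot\,\}$ and
  $C_r(\Pol^k,\Pol^l)\subseteq\Pol^{k+l-r}$.
  \item A \emph{homogeneous equivalence} from $\star$ to $\star'$ is a series
  $S=\id+\sum_{r\ge1}\hbar^rS_r$ of differential operators with
  $S_r(\Pol^k)\subseteq\Pol^{k-r}$ and $S(F\star G)=SF\star'SG$.
\end{enumerate}
The set of equivalence classes is denoted by $\Def_\homog(A^*)$.
\end{definition}

As $\Pol$ is dense, the degree conditions are equivalent to those of \cite{DES},
namely that $C_r$ and $S_r$ have weight $-r$ under the Euler vector field. They
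say that $(\Pol[\hbar],\star)$ is a graded algebra and that $S$ preserves the
grading. Equivalences are automatically differential, a fact which is known in
other settings \cite{GR,Yek}.

\begin{lemma}
\label{lem:auto}
Let $\star$ and $\star'$ be homogeneous star products. Every morphism
$S\colon(\Pol[\hbar],\star)\to(\Pol[\hbar],\star')$ of graded
$\CC[\hbar]$-algebras with $S\equiv\id$ modulo $\hbar$ extends to a homogeneous
equivalence.
\end{lemma}

\begin{proof}
The order $r$ of the equation $S(F\star G)=SF\star'SG$ expresses $\partial S_r$
through the coefficients of $\star$ and $\star'$ and through $S_1,\dots,S_{r-1}$.
By induction and Lemma~\ref{lem:diff} all $S_r$ are differential.
\end{proof}

\subsection{Existence}
\label{sec:existence}

Let $B$ be a closed $2$-form and $U=U_B$. Choose a dual basis, an integer
$0\le m\le n$, and elements $u_i\in U$ of degree one with $\bar u_i=e_i$. For the
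moment $m=0$ and $u_i=\sigma(e_i)$ would do; the extra freedom will be used in
Section~\ref{sec:reduction}. Define a linear map $Q\colon R[y]\to U$ by
\begin{equation}
  \label{eq:ordering}
  Q(fy^\gamma)=u_1^{\gamma_1}\cdots u_m^{\gamma_m}\;f\;
  u_{m+1}^{\gamma_{m+1}}\cdots u_n^{\gamma_n},
\end{equation}
and let $q\colon\Pol[\hbar]\to U$ be the $\CC[\hbar]$-linear extension of
$Q\circ\kappa$. The map $q$ is graded, it is the identity on $R$, and
$\overline{q(F)}=F$ for $F\in\Pol$. Hence $U=q(\Pol)+\hbar U$, and $q$ is
surjective by induction on the degree. It is also injective: if
$q(\hbar^r(F+\hbar G))=0$ with $F\in\Pol$, then we may cancel $\hbar^r$ by
Theorem~\ref{thm:pbw}, and we find $F=0$. So we can define an associative product
on $\Pol[\hbar]$ by
\begin{equation}
  F\star_BG=q^{-1}\bigl(q(F)q(G)\bigr)=\sum_{r\ge0}\hbar^rC_r(F,G).
\end{equation}

\begin{proposition}[Existence of homogeneous star products]
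\label{prop:existence}
The product $\star_B$ extends to a homogeneous star product on $A^*$.
\end{proposition}

\begin{proof}
The product is graded and unital, and $C_0$ is the pointwise product. The
biderivation $C_1^-$ agrees with $\I\{\,\cdot\,,\cdot\,\}$ on $\Pol^0$ and
$\Pol^1$ by \eqref{eq:relations}, since $q(s)\in\sigma(s)+\hbar R$. It remains to
show that the $C_r$ are bidifferential.

Fix $\xi\in A_x^*$ and put $\fm=\fm_\xi$. Let $\fM=q(\fm)+\hbar U$ be its preimage
in $U$, a two-sided ideal. Powers of an ideal with exponent $\le0$ mean the whole
algebra. Put $c_i=e_i(\xi)$ and let $\fn\subseteq R[y]$ be the ideal of
polynomials vanishing at $(x,c)$. Then $\kappa(\fm^k)\subseteq\fn^k$. Moreover,
$\fn^k$ is spanned by the elements $f_1\cdots f_a\,(y-c)^\gamma$ in which at
least $k-|\gamma|$ of the functions $f_j$ vanish at $x$.

The image of such an element under $Q$ is the product \eqref{eq:ordering} with
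$f=f_1\cdots f_a$ and with $u_i-c_i$ in place of $u_i$. At least $k$ of its
factors lie in $\fM$. If $X\in\fn^k$ and $Y\in\fn$ are two such elements, then
$Q(X)Q(Y)$ and $Q(XY)$ are products of the same factors, at least $k+1$ of which
lie in $\fM$. Exchanging two neighbours produces a term in which they are
replaced by their commutator, and this term lies in $\hbar\fM^{k-1}$. Therefore
\begin{equation}
  \label{eq:reorder}
  q(\fm^k)\subseteq\fM^k
  \qquad\text{and}\qquad
  q(\fm^k)\,q(\fm)\subseteq q(\fm^{k+1})+\hbar\fM^{k-1}.
\end{equation}
We claim that
\begin{equation}
  \label{eq:estimate}
  \fM^k\subseteq q(\fm^k)+\hbar\fM^{k-2}\qquad\text{for all } k.
\end{equation}
This is clear for $k\le1$. If it holds for some $k\ge1$, then \eqref{eq:reorder}
gives
\[
  \fM^{k+1}\subseteq q(\fm^k)\bigl(q(\fm)+\hbar U\bigr)+\hbar\fM^{k-2}\fM
  \subseteq q(\fm^{k+1})+\hbar\fM^{k-1}.
\]
Iterating \eqref{eq:estimate}, we see that for $u\in\fM^k$ the coefficient of
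$\hbar^r$ in $q^{-1}(u)$ lies in $\fm^{k-2r}$. If now $F$ or $G$ lies in
$\fm^{2r+1}$, then $q(F)q(G)\in\fM^{2r+1}$ and so $C_r(F,G)\in\fm$. By
Lemma~\ref{lem:diff} the map $C_r$ is bidifferential.
\end{proof}

\subsection{Classification}
\label{sec:classification}

We now find the relations \eqref{eq:relations} inside an arbitrary homogeneous
star product $\star$.

\begin{definition}[Splitting]
A \emph{splitting} for $\star$ is a $\CC$-linear map
$\sigma\colon\Pol^1\to\Pol^1\oplus\hbar R$ with $\sigma(s)\in s+\hbar R$ and
$\sigma(fs)=f\star\sigma(s)$ for all $f\in R$ and $s\in\Pol^1$.
\end{definition}

\begin{lemma}
\label{lem:splitting}
Let $\star$ be a homogeneous star product.
\begin{enumerate}
  \item Splittings exist. If $\sigma$ is one, the others are the maps
  $\sigma+\nu\alpha$ with $\alpha\in\Gamma(A^*)$.
  \item For every splitting $\sigma$ there is a unique closed $2$-form
  $B=B_\sigma$, its \emph{curvature}, such that \eqref{eq:relations} holds in
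  $(\Pol[\hbar],\star)$.
  \item We have $B_{\sigma+\nu\alpha}=B_\sigma-\dA\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For degree reasons $f\star g=fg$ for $f,g\in R$. Hence
$\sigma(s)=\sum_ie^i(s)\star e_i$ is a splitting, and the difference of two
splittings is an $R$-linear map to $\hbar R$.

Again for degree reasons, $[\sigma(s),f]_\star=\nu\rho(s)f$, and
$[\sigma(s),\sigma(t)]_\star-\nu\sigma([s,t]_A)$ equals $\hbar^2B(s,t)$ for some
$B(s,t)\in R$. The map $B$ is anti-symmetric. It is $R$-bilinear because
\[
  [\sigma(s),f\star\sigma(t)]_\star
  =f\star[\sigma(s),\sigma(t)]_\star+\nu\,(\rho(s)f)\star\sigma(t)
\]
matches the Leibniz rule of $A$. It is closed by \eqref{eq:jacobi} and the Jacobi
identity for commutators. Finally, replacing $\sigma$ by $\sigma+\nu\alpha$ adds
$\nu^2\bigl(\rho(s)\alpha(t)-\rho(t)\alpha(s)-\alpha([s,t]_A)\bigr)$ to
$\hbar^2B(s,t)$.
\end{proof}

\begin{definition}[Characteristic class]
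The \emph{characteristic class} of $\star$ is
$\Phi(\star)=[B_\sigma]\in\HH^2(A)$, where $\sigma$ is any splitting.
\end{definition}

\begin{theorem}[Classification]
\label{thm:hom}
Let $A$ be a Lie algebroid. Two homogeneous star products on $A^*$ are
homogeneously equivalent if and only if they have the same characteristic class,
and $\Phi\colon\Def_\homog(A^*)\to\HH^2(A)$ is a bijection.
\end{theorem}

\begin{proof}
A homogeneous equivalence $S$ is the identity on $R$. It therefore carries a
splitting $\sigma$ to a splitting $S\circ\sigma$ with the same curvature, and so
$\Phi$ is defined on $\Def_\homog(A^*)$. It is surjective because
$q^{-1}\circ\sigma$ is a splitting for $\star_B$ with curvature $B$.

Now let $\Phi(\star)=[B]$. By Lemma~\ref{lem:splitting} there is a splitting
whose curvature is exactly $B$. It defines a morphism of graded algebras
$\varphi\colon U_B\to(\Pol[\hbar],\star)$ which induces the identity of $\Pol$
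modulo $\hbar$. By Lemma~\ref{lem:auto},
\begin{equation}
  \label{eq:S}
  S=\varphi\circ q
\end{equation}
is a homogeneous equivalence from $\star_B$ to $\star$. Hence $\Phi$ is
injective.
\end{proof}

In \cite{DES} the characteristic class is read off from $C_2^-$ after normalizing
$C_1$. The next lemma is needed only to see that this gives the same class.

\begin{lemma}
Every homogeneous star product is homogeneously equivalent to one with
$C_1=\frac{\I}{2}\{\,\cdot\,,\cdot\,\}$. For such a product $\Phi(\star)$ is
represented by $(s,t)\mapsto C_2^-(s,t)$.
\end{lemma}

\begin{proof}
The product $FG+\frac{\hbar}{2}C_1^+(F,G)$ on $\Pol[\hbar]/(\hbar^2)$ is
commutative and associative, and $R$ is a subalgebra. Map $R[y]$ to this
$R$-algebra by $y_i\mapsto e_i$ and compose with $\kappa$. The result is an
algebra morphism $\id+\hbar D$, where $D$ has degree $-1$. Multiplicativity means
$\partial D=-\frac12C_1^+$, so $D$ is differential by Lemma~\ref{lem:diff}.
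Pulling $\star$ back by $\id+\hbar D$ replaces $C_1$ by
$C_1+\partial D=\frac12C_1^-$.

Assume now $C_1=\frac{\I}{2}\{\,\cdot\,,\cdot\,\}$, so that
$f\star s=fs-\frac{\nu}{2}\rho(s)f$. The divergence with respect to a positive
density satisfies
\begin{equation}
  \label{eq:div}
  \dv(fX)=f\dv X+Xf,\qquad \dv[X,Y]=X\dv Y-Y\dv X .
\end{equation}
By the first identity $\sigma(s)=s-\frac{\nu}{2}\dv\rho(s)$ is a splitting. By
the second, its curvature is $C_2^-(s,t)$.
\end{proof}

\section{Reduction of Homogeneous Star Products}
\label{sec:reduction}

We recall the setting of \cite{DES}, see also \cite{DK}. A \emph{constraint Lie
algebroid} $A\hookleftarrow A_\N\twoheadrightarrow A_\red$ consists of a Lie
subalgebroid $I\colon A_\N\to A$ over a closed embedded submanifold
$C\subseteq M$ and a fibrewise surjective Lie algebroid morphism
$P\colon A_\N\to A_\red$ over a surjective submersion $p\colon C\to M_\red$. Put
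$K=\ker P$ and let $E\subseteq A^*|_C$ be the annihilator of $K$. Then $P$
induces a surjective submersion $P^\vee\colon E\to A_\red^*$.

Let $\cJ\subseteq\Cinf(A^*)$ be the vanishing ideal of $E$. Let $\cN$ be the
algebra of those $F$ for which $F|_E=F_\red\circ P^\vee$ with some
$F_\red\in\Cinf(A_\red^*)$. Thus $\cN/\cJ=\Cinf(A_\red^*)$.

\begin{definition}[Projectable star product]
A homogeneous star product is \emph{projectable} if $\cN[[\hbar]]$ is a
subalgebra and $\cJ[[\hbar]]$ is a left ideal of $\Cinf(A^*)[[\hbar]]$ and a
two-sided ideal of $\cN[[\hbar]]$. A homogeneous equivalence is
\emph{projectable} if all $S_r$ preserve $\cJ$ and $\cN$. The set of projectable
star products modulo projectable equivalences is denoted by $\Def_\proj(A^*)$.
\end{definition}

A projectable star product induces a homogeneous star product $\star_\red$ on
$\cN[[\hbar]]/\cJ[[\hbar]]=\Cinf(A_\red^*)[[\hbar]]$, and projectable
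equivalences descend as well. The induced operators are (bi)differential because
a function in the $k$-th power of the vanishing ideal of $P^\vee(\xi)$ has a lift
in the $k$-th power of the vanishing ideal of $\xi$.

Write $\cJ^k=\cJ\cap\Pol^k$ and $\cN^k=\cN\cap\Pol^k$, and let $\cJ^\bullet$ and
$\cN^\bullet$ be the direct sums. In low degrees we have
\begin{align*}
  \cJ^0&=\{f\mid f|_C=0\}, &
  \cN^0&=\{f\mid f|_C=f_\red\circ p\text{ for some }f_\red\},\\
  \cJ^1&=\{s\mid s|_C\in\Gamma(K)\}, &
  \cN^1&=\{s\mid s|_C\in\Gamma(A_\N),\
          P\circ s|_C=s_\red\circ p\text{ for some }s_\red\}.
\end{align*}
Every function on $M_\red$ and every section of $A_\red$ is such a reduction. Let
$s,t\in\cN^1$ and $f\in\cN^0$. Since $I$ and $P$ are Lie algebroid morphisms,
$\rho(s)$ is tangent to $C$, and $\rho(s)f\in\cN^0$ and $[s,t]_A\in\cN^1$ reduce
to the corresponding expressions in $A_\red$. In particular, they lie in $\cJ$ as
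soon as one of the two arguments does.

A form $\omega$ on $A$ is \emph{projectable} if $I^*\omega=P^*\omega_\red$ for a
form $\omega_\red$ on $A_\red$. As $\cN^1$ spans every fibre of $A_\N$, this means
that on arguments from $\cN^1$ the form takes values in $\cN^0$, and in $\cJ^0$
if one of the arguments lies in $\cJ^1$. The projectable forms are a subcomplex,
whose cohomology $\HH^\bullet_\proj(A)$ maps to both $\HH^\bullet(A)$ and
$\HH^\bullet(A_\red)$.

\begin{lemma}
\label{lem:dense}
\leavevmode
\begin{enumerate}
  \item The ideal $\cJ^\bullet\subseteq\Pol$ is generated by $\cJ^0$ and $\cJ^1$.
  The algebra $\cN^\bullet$ is generated by $\cJ^\bullet$, $\cN^0$ and $\cN^1$.
  \item The spaces $\cJ$ and $\cN$ are the closures of $\cJ^\bullet$ and
  $\cN^\bullet$. Hence projectability of star products and of equivalences can be
  tested on polynomials.
\end{enumerate}
\end{lemma}

\begin{proof}
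The quotient of $\Pol$ by the ideal generated by $\cJ^0$ and $\cJ^1$ is the
symmetric algebra of $\Gamma(A|_C/K)$, i.e.\ the algebra of polynomials on $E$.
The reduction of an element of $\cN^\bullet$ is a polynomial on $A^*_\red$, and
these polynomials are generated by the reductions of $\cN^0$ and $\cN^1$. This
proves the first part.

Both $\cJ$ and $\cN$ are closed, being defined by vanishing on $E$ and by
constancy on the fibres of $P^\vee$. By Hadamard's Lemma in adapted bundle charts
and a partition of unity on $M$, every element of $\cJ$ is a locally finite sum
of products $Gz$ with $G\in\Cinf(A^*)$ and $z\in\cJ^0\cup\cJ^1$. Approximating
$G$ by polynomials shows that $\cJ^\bullet$ is dense in $\cJ$. For $F\in\cN$
write $F_\red$ in the form \eqref{eq:embedding} on $A_\red^*$ and lift the $z_j$
to real elements $\tilde z_j\in\cN^0\cup\cN^1$. Then
$F-g(\tilde z_1,\dots,\tilde z_l)\in\cJ$, and it remains to approximate $g$ by
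polynomials.
\end{proof}

\subsection{Adapted Splittings}

We first fix a dual basis adapted to the constraints, cf.\ \cite{DK,DES}.

\begin{lemma}
\label{lem:basis}
There is a dual basis of $A$ whose index set consists of three consecutive blocks
$\Lambda_\T<\Lambda_\N<\Lambda_0$ with the following properties:
\begin{enumerate}
  \item For $i\in\Lambda_\T$ the form $e^i$ vanishes on $A_\N$.
  \item For $i\in\Lambda_\N$ the form $e^i$ is projectable and $e_i\in\cN^1$.
  \item For $i\in\Lambda_0$ we have $e_i\in\cJ^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift a dual basis of $A_\red$ to obtain the block $\Lambda_\N$. Then
$\id-\sum_{\Lambda_\N}e_i\otimes e^i$ maps $A_\N$ to $K$. Expand this map
$A_\N\to K$ in a dual basis of $K$ and extend the terms to $M$. This gives the
block $\Lambda_0$. The remainder
$\id-\sum_{\Lambda_\N\cup\Lambda_0}e_i\otimes e^i$ vanishes on $A_\N$, and
expanding it in any dual basis of $A$ gives $\Lambda_\T$.
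\end{proof}

One cannot expect a splitting to map $\cJ^1$ to $\cJ[[\hbar]]$. Indeed, for
$f\in\cJ^0$ it is $\sigma(s)\star f$ which lies in the left ideal, and this
differs from $\sigma(fs)$ by $\nu\rho(s)f$. We correct this by a divergence
normal to $C$, which takes the place of the connection terms in
\cite[Sect.~4.1]{DES}. Choose positive densities on $M$ and on $C$, and a
$\CC$-linear map $\theta\colon\Pol^1\to R$ such that
\begin{equation}
  \theta(s)|_C=\bigl(\dv_M\rho(s)\bigr)\big|_C-\dv_C\bigl(\rho(s)|_C\bigr)
\end{equation}
whenever $\rho(s)$ is tangent to $C$. By \eqref{eq:div} we have, modulo $\cJ^0$,
\begin{align}
  \theta(fs)&\equiv f\theta(s)
    &&\text{for } f\in R,\ s\in\cN^1,\label{eq:theta1}\\
  \theta(fs)&\equiv\rho(s)f
    &&\text{for } f\in\cJ^0,\ s\in\Pol^1,\label{eq:theta2}\\
  \theta([s,t]_A)&\equiv\rho(s)\theta(t)-\rho(t)\theta(s)
    &&\text{for } s,t\in\cN^1.\label{eq:theta3}
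\end{align}
In $U_B$, or in $(\Pol[\hbar],\star)$ with a splitting $\sigma$ of curvature $B$,
we put
\begin{equation}
  \hat s=\sigma(s)+\nu\theta(s).
\end{equation}

\begin{lemma}
\label{lem:hat}
Let $s,t\in\cN^1$ and $f\in R$.
\begin{enumerate}
  \item We have $\widehat{fs}\equiv f\hat s$ modulo $\hbar\cJ^0$, as well as
  $[\hat s,f]=\nu\rho(s)f$ and
  \begin{equation}
    \label{eq:hatbracket}
    [\hat s,\hat t\,]\equiv\nu\,\widehat{[s,t]_A}+\hbar^2B(s,t)
    \mod\hbar^2\cJ^0 .
  \end{equation}
  \item Let $u_i$ be elements of degree one lifting the $e_i$, and suppose that
  $\sigma=\sum_ie^i(\,\cdot\,)\bigl(u_i-\nu\theta(e_i)\bigr)$. Then
  \begin{equation}
    \label{eq:hatformula}
    \hat s\equiv\sum_{i\in\Lambda_\T}u_i\,e^i(s)
    +\sum_{i\notin\Lambda_\T}e^i(s)\,u_i \mod\hbar\cJ^0 .
  \end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows by inserting \eqref{eq:theta1} and \eqref{eq:theta3} into
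\eqref{eq:relations}. For the second, write
\[
  \hat s=\sum_i\Bigl(e^i(s)\,u_i-\nu e^i(s)\theta(e_i)
  +\nu\theta\bigl(e^i(s)e_i\bigr)\Bigr).
\]
For $i\notin\Lambda_\T$ the last two terms cancel modulo $\hbar\cJ^0$ by
\eqref{eq:theta1}. For $i\in\Lambda_\T$ we have $e^i(s)\in\cJ^0$. By
\eqref{eq:theta2} the summand is then congruent to
$e^i(s)\,u_i+\nu\rho(e_i)\bigl(e^i(s)\bigr)=u_i\,e^i(s)$.
\end{proof}

\begin{definition}[Adapted splitting]
A splitting is \emph{adapted} if $\hat s\in\cN^\bullet[\hbar]$ for all
$s\in\cN^1$ and $\hat s\in\cJ^\bullet[\hbar]$ for all $s\in\cJ^1$.
\end{definition}

\begin{proposition}
\label{prop:adapted}
Let $\star$ be a projectable star product.
\begin{enumerate}
  \item Adapted splittings exist. If $\sigma$ is one, the others are the maps
  $\sigma+\nu\alpha$ with $\alpha$ a projectable $1$-form.
  \item The curvature $B$ of an adapted splitting is projectable, and
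  $\Phi(\star_\red)=[B_\red]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\sigma(s)=\sum_ie^i(s)\star\bigl(e_i-\nu\theta(e_i)\bigr)$, so that
\eqref{eq:hatformula} holds with $u_i=e_i$. For $s\in\cN^1$ the terms with $i$ in
$\Lambda_\T$ or $\Lambda_0$ have their right factor in $\cJ$, so they lie in the
left ideal $\cJ^\bullet[\hbar]$. The terms with $i\in\Lambda_\N$ are products of
two elements of $\cN$, and their left factor lies in $\cJ$ if $s\in\cJ^1$. Hence
$\sigma$ is adapted. The splitting $\sigma+\nu\alpha$ is adapted if and only if
$\alpha(\cN^1)\subseteq\cN^0$ and $\alpha(\cJ^1)\subseteq\cJ^0$, i.e.\ if
$\alpha$ is projectable.

By \eqref{eq:hatbracket} we have $B(s,t)\in\cN^0$ for $s,t\in\cN^1$, and
$B(s,t)\in\cJ^0$ if in addition $s\in\cJ^1$. So $B$ is projectable. Finally,
$s_\red\mapsto(\hat s)_\red$ is well-defined, and by the first part of
Lemma~\ref{lem:hat} it is a splitting for $\star_\red$ with curvature $B_\red$.
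\end{proof}

\subsection{Existence of Projectable Star Products}

Let $B$ be a closed projectable $2$-form. From now on we specify the choices in
\eqref{eq:ordering}: we use the dual basis of Lemma~\ref{lem:basis}, and we take
$m=|\Lambda_\T|$ and $u_i=\hat e_i$. Then \eqref{eq:hatformula} applies, since
$\sigma(s)=\sum_ie^i(s)\sigma(e_i)$, and it reads
\begin{equation}
  \label{eq:qhat}
  \hat s\equiv q(s)\mod\hbar\cJ^0\qquad\text{for } s\in\cN^1 .
\end{equation}

\begin{proposition}[Existence of projectable star products]
\label{prop:projexistence}
The star product $\star_B$ is projectable, and $q^{-1}\circ\sigma$ is an adapted
splitting for it.
\end{proposition}

\begin{proof}
The second claim is immediate from \eqref{eq:qhat}. For the first, let
$L\subseteq U=U_B$ be the $\CC[\hbar]$-span of $\cN^0$ and the $\hat s$ with
$s\in\cN^1$. Let $L_0\subseteq L$ be the $\CC[\hbar]$-span of $\cJ^0$ and the
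$\hat s$ with $s\in\cJ^1$. As $B$ is projectable, Lemma~\ref{lem:hat} gives
\begin{equation}
  \label{eq:LL}
  [L,L]\subseteq\hbar L\qquad\text{and}\qquad[L_0,L]\subseteq\hbar L_0 .
\end{equation}
Let $J=UL_0$ be the left ideal generated by $L_0$. By \eqref{eq:LL} we have
$JL\subseteq J$. Hence the sum $N$ of $J$ and the unital subalgebra generated by
$L$ is a subalgebra, in which $J$ is a two-sided ideal. By Lemma~\ref{lem:dense}
it suffices to prove
\begin{equation}
  \label{eq:JN}
  J=q\bigl(\cJ^\bullet[\hbar]\bigr)\qquad\text{and}\qquad
  N=q\bigl(\cN^\bullet[\hbar]\bigr).
\end{equation}

Call a monomial $fy^\gamma\in R[y]$ \emph{null} if $f\in\cJ^0$ or if it contains
a variable from $\Lambda_0$. Call it \emph{normal} if $f\in\cN^0$ and all its
variables are from $\Lambda_\N$. The null monomials span an ideal, and together
with the normal ones they span a subalgebra. By Lemma~\ref{lem:basis}, $\kappa$
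maps $\cJ^0$ and $\cJ^1$ into this ideal, and $\cN^0$ and $\cN^1$ into this
subalgebra. By Lemma~\ref{lem:dense} the same then holds for $\cJ^\bullet$ and
$\cN^\bullet$.

Let $Y$ be a null monomial and $X$ any monomial. In \eqref{eq:ordering} the
factors appear in the order $\Lambda_\T$, function, $\Lambda_\N$, $\Lambda_0$.
So $Q(Y)$ has a factor $z\in L_0$ which is followed only by factors from $L$. In
particular $Q(Y)\in J$. The elements $Q(X)Q(Y)$ and $Q(XY)$ are products of the
same factors, if we write the coefficient of $XY$ as that of $X$ times that of
$Y$, and in both products $z$ is followed only by factors from $L$. By
\eqref{eq:LL}, moving $z$ to the right end changes such a product by an element
of $\hbar J$. After that, any permutation of the other factors again changes it
by an element of $\hbar J$. Thus $Q(X)Q(Y)-Q(XY)\in\hbar J$, and we obtain
\[
  q(\cJ^\bullet)\subseteq J\qquad\text{and}\qquad
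  q(\Pol)\,q(\cJ^\bullet)\subseteq q(\cJ^\bullet)+\hbar J .
\]
Since $U=q(\Pol)+\hbar U$, the subspace $q(\cJ^\bullet)+\hbar J$ of $J$ is a left
ideal. It contains $L_0$ by \eqref{eq:qhat}, so it equals $J$. Induction on the
degree gives the first equation in \eqref{eq:JN}.

If $X$ and $Y$ are normal, then $Q(X)Q(Y)$ and $Q(XY)$ are products of the same
elements of $L$, so by \eqref{eq:LL} they differ by an element of $\hbar N$. If
one of them is null and the other one is null or normal, then both products lie
in $J$. Therefore
\[
  q(\cN^\bullet)\subseteq N\qquad\text{and}\qquad
  q(\cN^\bullet)\,q(\cN^\bullet)\subseteq q(\cN^\bullet)+J+\hbar N .
\]
So $q(\cN^\bullet)+J+\hbar N$ is a subalgebra of $N$. It contains $J$, and it
contains $L$ by \eqref{eq:qhat}, so it equals $N$. Since
$J=q(\cJ^\bullet)+\hbar J$, this means $N=q(\cN^\bullet)+\hbar N$. Induction on
the degree gives the second equation in \eqref{eq:JN}.
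\end{proof}

\subsection{Classification of Projectable Star Products}

By Proposition~\ref{prop:adapted} and Lemma~\ref{lem:splitting} the following
class does not depend on the adapted splitting.

\begin{definition}[Projectable characteristic class]
For a projectable star product $\star$ we put
$\Phi_\proj(\star)=[B_\sigma]\in\HH^2_\proj(A)$, where $\sigma$ is any adapted
splitting.
\end{definition}

It does not depend on $\theta$ either. Another choice of the densities and of
$\theta$ changes $\theta(s)$, for $s\in\cN^1$ and modulo $\cJ^0$, by $\rho(s)h$
with a fixed $h\in R$. Then $\sigma-\nu\,\dA h$ is adapted for the new choice and
has the same curvature as $\sigma$.

In \cite{DES} a \emph{relative} class is used instead. Given $\star$ and
$\star'$, one passes to projectably equivalent products with $C_1=C_1'$ and lets
$\Phi_\proj(\star,\star')\in\HH^2_\proj(A)$ be the class of
$(s,t)\mapsto(C_2-C_2')^-(s,t)$. The theorem covers both versions.

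\begin{theorem}[Classification and reduction]
\label{thm:proj}
Let $A\hookleftarrow A_\N\twoheadrightarrow A_\red$ be a constraint Lie
algebroid.
\begin{enumerate}
  \item The map $\Phi_\proj\colon\Def_\proj(A^*)\to\HH^2_\proj(A)$ is a
  bijection, and the diagram
  \begin{equation}
    \label{eq:diagram}
    \begin{tikzcd}[column sep=large]
      \Def_\homog(A^*)\arrow[r,"\Phi"] & \HH^2(A)\\
      \Def_\proj(A^*)\arrow[u]\arrow[d,"\red"']\arrow[r,"\Phi_\proj"]
        & \HH^2_\proj(A)\arrow[u]\arrow[d,"\red"]\\
      \Def_\homog(A_\red^*)\arrow[r,"\Phi"] & \HH^2(A_\red)
    \end{tikzcd}
  \end{equation}
  commutes.
  \item The relative class is well-defined, and
  $\Phi_\proj(\star,\star')=\Phi_\proj(\star)-\Phi_\proj(\star')$.
  \item There are projectable star products $\star_0$ with $\Phi(\star_0)=0$ and
  $\Phi((\star_0)_\red)=0$. For each of them the first part also holds with
  $\Phi_\proj(\,\cdot\,,\star_0)$ in place of $\Phi_\proj$.
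\end{enumerate}
\end{theorem}

\begin{proof}
A projectable equivalence carries adapted splittings to adapted splittings with
the same curvature, so $\Phi_\proj$ is defined on $\Def_\proj(A^*)$. It is
surjective by Proposition~\ref{prop:projexistence}. The upper square commutes by
definition, and the lower one by Proposition~\ref{prop:adapted}.

For injectivity let $\Phi_\proj(\star)=[B]$ with $B$ closed and projectable. By
Proposition~\ref{prop:adapted} there is an adapted splitting whose curvature is
exactly $B$. The associated morphism $\varphi\colon U_B\to(\Pol[\hbar],\star)$
maps $L_0$ to $\cJ^\bullet[\hbar]$ and $L$ to $\cN^\bullet[\hbar]$. Since $\star$
is projectable, it maps $J$ to $\cJ^\bullet[\hbar]$ and $N$ to
$\cN^\bullet[\hbar]$. By \eqref{eq:JN} and Lemma~\ref{lem:dense} the equivalence
\eqref{eq:S} from $\star_B$ to $\star$ is therefore projectable.

For the second part, note that $U_B/\hbar^2U_B$ and the map $q$ modulo $\hbar^2$
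do not depend on $B$. So all the products $\star_B$ have the same first order,
and representatives with $C_1=C_1'$ exist. Any two such representatives have the
same adapted splittings, since this notion involves only the first order. The two
curvatures of a common adapted splitting differ by $(C_2-C_2')^-(s,t)$, which
proves the formula.

For the last part, the product $\star_B$ with $B=0$ is an example. For any such
$\star_0$ the class $\Phi_\proj(\star_0)$ is sent to zero by both vertical maps
on the right of \eqref{eq:diagram}. Subtracting it thus affects neither the
bijectivity nor the commutativity.
\end{proof}

We also recover the criterion of \cite{DES} for a star product to be equivalent
to a projectable one.

\begin{corollary}
Let $\star$ be a homogeneous star product on $A^*$ and let
$\beta\in\HH^2(A_\red)$. Then $\star$ is homogeneously equivalent to a
projectable star product $\star'$ with $\Phi(\star'_\red)=\beta$ if and only if
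$I^*\Phi(\star)=P^*\beta$ in $\HH^2(A_\N)$.
\end{corollary}

\begin{proof}
The condition is necessary by Proposition~\ref{prop:adapted}. Conversely, choose
representatives $B$ of $\Phi(\star)$ and $B'$ of $\beta$. Then $I^*B-P^*B'$ is
the differential of a $1$-form on $A_\N$, which we extend to a $1$-form $\alpha$
on $A$. The form $B-\dA\alpha$ is projectable with reduction $B'$, and
$\star'=\star_{B-\dA\alpha}$ has the required properties by
Theorem~\ref{thm:hom} and Theorem~\ref{thm:proj}.
\end{proof}

\begin{remark}[Quantization commutes with reduction]
The inverses of the horizontal maps in \eqref{eq:diagram} are all given by
$[B]\mapsto[\star_B]$. The lower square therefore says that $(\star_B)_\red$ and
$\star_{B_\red}$ are homogeneously equivalent for every closed projectable
$2$-form $B$.
\end{remark}

\appendix
\section{The Poincar\'e-Birkhoff-Witt Theorem}
\label{app:pbw}

We follow Bergman's proof for Lie algebras and use this case of his Diamond Lemma
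\cite[Thm.~1.2]{Ber}.

\begin{theorem}[Diamond Lemma]
Let $\Bbbk$ be a commutative ring. Order the words in a well-ordered alphabet
first by length and then lexicographically. For some pairs of letters let a rule
$ab\to\phi_{ab}$ be given, where $\phi_{ab}$ is a $\Bbbk$-linear combination of
words smaller than $ab$. Suppose that, whenever $\phi_{ab}$ and $\phi_{bc}$ are
both given, $\phi_{ab}\,c-a\,\phi_{bc}$ is a linear combination of elements
$v(a'b'-\phi_{a'b'})v'$ with words $va'b'v'<abc$. Then the free algebra modulo
the relations $ab=\phi_{ab}$ is a free $\Bbbk$-module, with basis the words to
which no rule applies.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:pbw}]
It suffices to treat a trivial bundle $A$. Indeed, suppose that $\hbar u=0$ with
$u\ne0$ homogeneous. For degree reasons $u=\hbar^rw$ with $\bar w\neq0$. Choose a
trivializing open set $V\subseteq M$ over which $\bar w$ does not vanish
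identically. The restriction morphism $U_B\to U_{B|_V}$ then sends $w$ to a
non-zero element annihilated by $\hbar^{r+1}$.

So let $s_1,\dots,s_d$ be a frame, and write $X_i=\sigma(s_i)$ and
$\sigma(\sum_if^is_i)=\sum_if^iX_i$. Take $\Bbbk=\CC[\hbar]$. As alphabet take a
well-ordered basis of a complement of $\CC$ in $R$, followed by $X_1<\dots<X_d$.
Every function is then a linear combination of letters and the empty word. Put
\[
  \lambda(X_i,f)=\nu\rho(s_i)f,\qquad
  \lambda(X_i,X_j)=\nu\sigma([s_i,s_j]_A)+\hbar^2B(s_i,s_j).
\]
The rules replace a word $fg$ by the product in $R$, and a word $X_ic$ by
$cX_i+\lambda(X_i,c)$ for every letter $c<X_i$. They produce smaller words. By
the Leibniz rule they imply \eqref{eq:relations} for all sections, so they
present $U_B$.

The condition of the Diamond Lemma holds for the words $fgh$ because $R$ is
associative, and for the words $X_ifg$ because $\rho(s_i)$ is a derivation. The
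remaining words are $X_iX_jc$ with $X_i>X_j>c$. Here we apply rules to the
smaller words $X_jX_ic$ and $X_icX_j$ until both have the leading term $cX_jX_i$.
The difference in question then becomes
\[
  [\lambda(X_i,X_j),c]+[\lambda(X_j,c),X_i]-[\lambda(X_i,c),X_j].
\]
Each word occurring here has length at most two, or it has length three, begins
with a letter $\le X_i$ and has a function among its first two letters. So all
these words are smaller than $X_iX_jc$, and we may evaluate the commutators by
the rules. For $c=f$ the result is
$\nu^2\bigl(\rho([s_i,s_j]_A)-[\rho(s_i),\rho(s_j)]\bigr)f=0$. For $c=X_l$ it is
$-\nu\hbar^2(\dA B)(s_i,s_j,s_l)=0$, as in \eqref{eq:jacobi}. Hence $U_B$ is free
over $\CC[\hbar]$.
\end{proof}

\end{document}
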